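\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\E{\mathcal{E}}
\def\Eq{\mathcal{S}}
\def\PP{\mathbb{P}}
\def\n{\mathbf{n}}

\begin{document}

\title{Long-time Behavior of Nematic Liquid Crystal Flows\\ with Small or Zero Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Lin--Liu model of nematic flow does not need viscosity in order to relax. For generic Dirichlet anchoring and arbitrarily large data, every finite-enstrophy solution of the two dimensional \emph{inviscid} system comes to rest at a single equilibrium, with kinetic energy $O(1/t)$. For small viscosity $\nu$ and no-slip walls, all Leray--Hopf solutions relax in a total time $O(|\log\nu|)$ in two dimensions and $O(\nu^{-1/3})$ in three, instead of the viscous time $\nu^{-1}$. The proof also gives a large-data convergence theorem for the planar resistive MHD equations without viscosity.
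\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$ $(n=2,3)$ be a smooth bounded domain with boundary $\Gamma$ and outer normal $\n$. This paper concerns the simplified Ericksen--Leslie system of Lin and Liu \cite{LL},
\begin{align}
v_t+v\cdot\nabla v-\nu\Delta v+\nabla P&=-\lambda\nabla\cdot(\nabla d\odot\nabla d),\label{1}\\
\nabla\cdot v&=0,\label{2}\\
d_t+v\cdot\nabla d&=\gamma(\Delta d-f(d)),\label{3}
\end{align}
for a velocity $v$, a pressure $P$ and a director $d\in\R^m$. Here $\nu\ge0$, $\lambda,\gamma>0$, $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$, and
$$f=\nabla F,\qquad F(d)=\tfrac{\kappa}{4}(|d|^2-1)^2,\qquad\kappa\ge0 .$$
The liquid crystal model has $m=n$ and $\kappa>0$. Given an anchoring $g\in C^\infty(\Gamma;\R^m)$, we impose on $\Gamma$
\begin{equation}\label{4}
d=g,\qquad v=0\ \text{ if }\nu>0,\qquad v\cdot\n=0\ \text{ if }\nu=0 .
\end{equation}
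We denote by $\Eq$ the set of equilibria, that is, of solutions of
$$-\Delta d_*+f(d_*)=0\ \text{ in }\Omega,\qquad d_*=g\ \text{ on }\Gamma .$$

For $\nu>0$, Lin and Liu constructed global solutions and asked whether their asymptotic limit is unique. Wu \cite{Wu} answered this for classical solutions by a \L ojasiewicz--Simon inequality. In these works the fluid is stopped by its viscosity, through the inequality $\nu\|v\|^2\le C\nu\|\nabla v\|^2$. That argument takes a time of order $1/\nu$ and says nothing when $\nu=0$. We show that the relaxation of the director stops the fluid by itself, under a condition on the anchoring alone.

\begin{definition}\label{adm}
The anchoring $g$ is admissible if every $d_*\in\Eq$ has the following two properties.
\begin{itemize}
\item[(N)] The operator $-\Delta+f'(d_*)$ is injective on $H^2\cap H^1_0$.
\item[(S)] There is $Y\in C^\infty(\overline\Omega;\R^n)$ with $\nabla\cdot Y=0$ and $Y\cdot\n|_\Gamma=0$ such that
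$$\xi\otimes\xi:\nabla Y(x)>0\quad\text{whenever }x\in\overline\Omega,\ \xi\ne0,\ \xi\cdot\nabla d_*(x)=0 .$$
\end{itemize}
\end{definition}

Thus (S) asks for an incompressible field that stretches the directions in which $d_*$ does not vary. Theorem \ref{T3} shows that admissibility is generic. The classes of solutions used below are defined in Section 2, and $\|\cdot\|$ is the $L^2$ norm. Our first result is for an ideal fluid.

\begin{theorem}\label{T1}
Let $n=2$ and $\nu=0$. Let $\Omega$ be simply connected and $g$ admissible. For all $v_0\in H^1$ with $\nabla\cdot v_0=0$, $v_0\cdot\n|_\Gamma=0$ and all $d_0\in H^2$ with $d_0|_\Gamma=g$, problem \eqref{1}--\eqref{4} has a global finite-enstrophy solution with these data. For every such solution there are $d_\infty\in\Eq$ and $C>0$ such that
\begin{equation}\label{rate}
\|v(t)\|^2+\|d(t)-d_\infty\|_{H^1}^2\le\frac{C}{1+t},\qquad t\ge0 .
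\end{equation}
\end{theorem}

The second result treats no-slip walls at high Reynolds number, in both dimensions. Put
$$\Lambda=|\log\nu|\quad(n=2),\qquad\qquad\Lambda=\nu^{-1/3}\quad(n=3).$$

\begin{theorem}\label{T2}
Let $n=2$ or $3$, let $g$ be admissible and let $M>0$. There are $\nu_0,C>0$ such that, for all $0<\nu\le\nu_0$, every Leray--Hopf solution of \eqref{1}--\eqref{4} with energy at most $M$ satisfies
\begin{equation}\label{enh}
\int_0^\infty\Big(\|v(t)\|^4+\operatorname{dist}_{H^2}(d(t),\Eq)^2\Big)dt\le C\Lambda .
\end{equation}
If the equilibrium is unique, then also $\|v(t)\|^2\le C\Lambda/t$ for a.e.\ $t$.
\end{theorem}

So for $0<\varepsilon<1$ the total time spent at distance more than $\varepsilon$ from the rest states is at most $C\varepsilon^{-4}\Lambda$. A bound on the total time is the natural statement, since a solution may linger near an unstable equilibrium before it moves again.

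\begin{theorem}\label{T3}
Let $m=n\in\{2,3\}$ and $\kappa\ge0$.
\begin{itemize}
\item[(i)] The admissible anchorings form an open dense subset of $C^\infty(\Gamma;\R^n)$.
\item[(ii)] Every pair $(\Omega,g)$ with $|g|=1$ can be made admissible by an arbitrarily $C^\infty$-small perturbation of $\Omega$ and $g$ that keeps $|g|=1$.
\end{itemize}
\end{theorem}

\begin{remark}
Some condition on $g$ is necessary. If $g$ is a constant unit vector, then $d\equiv g$ together with any Euler or Navier--Stokes flow is a solution. For $\nu=0$ its kinetic energy is conserved. For $\nu>0$, a circular Stokes eigenfunction in a disk makes the integral in \eqref{enh} equal to $c/\nu$.
\end{remark}

When $n=2$, $m=1$ and $\kappa=0$, system \eqref{1}--\eqref{3} is the resistive MHD system for the magnetic field $\nabla^\perp d$. It is also the simplified Ericksen--Leslie system with exact length constraint, for the director $(\cos d,\sin d)$.

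\begin{corollary}\label{C1}
Let $n=2$, $m=1$, $\kappa=0$, let $\Omega$ be an ellipse of which $e_1$ is not a principal direction, and let $g=x_2$. Then Theorems \ref{T1} and \ref{T2} apply. In particular, the uniform magnetic field attracts all finite-enstrophy solutions of the inviscid resistive MHD equations, whatever their size.
\end{corollary}

Indeed, the only equilibrium is $x_2$. If $\Omega=\{Q<1\}$ for a quadratic $Q$, then $\partial_1\partial_2Q\neq0$, so one of the fields $\pm\nabla^\perp Q$ satisfies (S).

The convergence theorem of \cite{Wu} has been extended to weak solutions \cite{PRS}, to the constrained model \cite{HNPS} and to $Q$-tensor models \cite{CRWX}, always with a fixed positive viscosity. For small or zero viscosity there are short-time results \cite{GGX} and, for a related model, dissipative solutions \cite{FRSZ}. The closest long-time results come from neighboring systems. The planar inviscid resistive MHD equations have global $H^1$ solutions (cf.\ \cite{Ko,CW}), and their decay is known for small perturbations of a Diophantine background field on the torus \cite{Zh,XJL,BFZ}. Elgindi and Rousset \cite{ER} exploited the damping that a diffusing stress induces in an ideal fluid. We know of no earlier large-data convergence theorem for \eqref{1}--\eqref{4} with $\nu=0$, and of no large-data bound on its relaxation time better than the viscous one.

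The mechanism is akin to Joule damping \cite{Mo}. Near $d_*$ the director acts as a friction on the component $v\cdot\nabla d_*$ of the velocity. Three difficulties arise for large data.
\begin{itemize}
\item The friction degenerates where $\det\nabla d_*=0$, and kinetic energy could collect there. We exclude this by means of the \emph{nonlinear} term $v\otimes v$, in a virial identity with the field $Y$.
\item The deviation $d-d_*$ is small only in $H^2$, so a small fast vortex could flatten $d$ and escape the friction. In the plane we show that the enstrophy grows at most exponentially. An $L^p$ estimate in the manner of Yudovich \cite{Yu}, with $p$ comparable to the time, is then just strong enough.
\item Our multipliers do not vanish on a no-slip wall. We correct them in a layer of width $\nu$, following Kato \cite{Ka}. The errors are bounded by the dissipation, so no assumption on the boundary layer is needed.
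\end{itemize}

Section 2 contains definitions and two lemmas on equilibria. The key estimate is proved in Section 3. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 4, 5 and 6. Section 7 collects some remarks and open questions.

\section{Preliminaries}

The values of $\lambda$ and $\gamma$ affect only the constants, so we take $\lambda=\gamma=1$. Let $H$ be the space of divergence free $L^2$ fields tangent to $\Gamma$, and let $V=H\cap H^1_0$. The Leray projection $\PP:L^2\to H$ is bounded on $H^1$, $H^2$ and $L^{3/2}$. For $w\in\R^m$, the vector $(\nabla d)^Tw$ has components $\partial_id\cdot w$. We write
$$h=-\Delta d+f(d),\qquad E(d)=\int_\Omega\Big(\tfrac12|\nabla d|^2+F(d)\Big)dx,$$
$$\E=\tfrac12\|v\|^2+E(d),\qquad D=\nu\|\nabla v\|^2+\|h\|^2 .$$
The right-hand side of \eqref{1} equals $(\nabla d)^Th$ up to a gradient.

A \emph{Leray--Hopf solution} is a pair with $v\in L^\infty(0,\infty;H)$, with $v\in L^2(0,\infty;V)$ if $\nu>0$, and with $d\in L^\infty(0,\infty;H^1)\cap L^2_{loc}([0,\infty);H^2)$, $d|_\Gamma=g$, such that
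\begin{gather}
d_t+v\cdot\nabla d=-h,\label{dir}\\
\frac{d}{dt}(v,\varphi)=\int_\Omega v\otimes v:\nabla\varphi\,dx-\nu(\nabla v,\nabla\varphi)+(h,\varphi\cdot\nabla d),\label{mom}\\
\E(t)+\int_s^tD\,d\tau\le\E(s)\quad\text{for a.e. }s<t.\label{en}
\end{gather}
In \eqref{mom}, $\varphi$ runs over the fields in $C^\infty(\overline\Omega)$ that belong to $V$ if $\nu>0$, and to $H$ if $\nu=0$. For $\nu>0$ such solutions are constructed in \cite{LL}. We identify $\E$ with its nonincreasing right-continuous representative, so that \eqref{en} holds for all $s<t$. We assume throughout that $\E\le M$.

When $n=2$ and $\nu=0$, a \emph{finite-enstrophy solution} is a solution of \eqref{1}--\eqref{4} such that, on bounded time intervals,
$$v\in L^\infty(H\cap H^1),\quad d\in L^\infty(H^2)\cap L^2(H^3),\quad d_t\in L^\infty(L^2)\cap L^2(H^1_0).$$
Testing with $v$ and $h$ shows that it satisfies \eqref{en} with equality.

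Unless stated otherwise, $C$ depends only on $\Omega,g,\kappa$ and $M$. The exponent $p$ is any number in $[3,\infty)$ if $n=2$, and $p=6$ if $n=3$. We define $q$ by $1/p+2/q=1$. The following standard inequalities hold with $C$ independent of $p$:
\begin{align}
\|\varphi\|_{L^p}&\le C\sqrt p\,\|\varphi\|_{H^1},\qquad
\|\varphi\|_{L^q}^2\le C\|\varphi\|^{2-n/p}\|\varphi\|_{H^1}^{n/p},\label{sob}\\
\|\varphi\|_{L^\infty}&\le C+C\|\varphi\|_{H^1}\sqrt{\log(e+\|\varphi\|_{H^2})}\qquad(n=2),\label{BG}\\
\|\varphi\|_{L^\infty}&\le C\|\varphi\|_{H^1}^{1/2}\|\varphi\|_{H^2}^{1/2}\qquad(n=3).\label{Ag}
\end{align}
Here \eqref{BG} is the Brezis--Gallouet inequality \cite{BG} and \eqref{Ag} is Agmon's inequality.

By the maximum principle $|d_*|\le\max(1,\max|g|)$ for $d_*\in\Eq$. Hence $\Eq$ is compact in $C^\infty(\overline\Omega)$. It is nonempty because $E$ has a minimizer. Until the end of Section 5 we assume that $g$ is admissible. Then $\Eq$ is finite, by (N) and the inverse function theorem.

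\begin{lemma}\label{L1}
If $d\in H^2$, $d|_\Gamma=g$ and $E(d)\le M$, then
\begin{equation}\label{ell}
\|d\|_{H^2}\le C(1+\|h\|),\qquad\operatorname{dist}_{H^2}(d,\Eq)\le C\|h\|.
\end{equation}
Moreover, for $d_*\in\Eq$ and $w=d-d_*$,
\begin{equation}\label{tay}
\tfrac12\|\nabla w\|^2-\tfrac\kappa2\|w\|^2\le E(d)-E(d_*)\le C\|w\|_{H^1}^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from $\|f(d)\|\le C$. Suppose that $\operatorname{dist}_{H^2}(d_j,\Eq)>j\|h_j\|$ for all $j$. The first bound forces $\|h_j\|\to0$. A subsequence of $f(d_j)$ converges in $L^2$, so along it $d_j\to d_*\in\Eq$ in $H^2$. The inverse function theorem gives $\|d_j-d_*\|_{H^2}\le C\|h_j\|$, a contradiction. Finally, \eqref{tay} is Taylor's formula at the critical point $d_*$, together with $f'\ge-\kappa I$.
\end{proof}

\begin{lemma}\label{L2}
There is $\delta_0\in(0,1]$, independent of $\nu$, with the following property. If a Leray--Hopf solution satisfies $\int_I\|h\|^2dt\le\delta_0$ on an interval $I$ of length at least $1$, then there is a single $d_*\in\Eq$ with
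\begin{equation}\label{near}
\|d(t)-d_*\|_{H^2}\le C\|h(t)\|\quad\text{for a.e. }t\in I .
\end{equation}
\end{lemma}

\begin{proof}
Choose $r>0$ so that distinct equilibria are at least $3r$ apart in $L^1$. By \eqref{dir}, $\|d_t\|_{L^1}\le C(1+\|h\|)$. So on each unit subinterval of $I$ the function $\operatorname{dist}_{L^1}(d(t),\Eq)$ is H\"older continuous with a fixed constant, and by \eqref{ell} its $L^2$ norm is at most $C\sqrt{\delta_0}$. For small $\delta_0$ it is therefore less than $r$ on $I$. By continuity, $d(t)$ stays within $r$ of one equilibrium $d_*$.

If $d_*$ is also closest to $d(t)$ in $H^2$, then \eqref{near} is \eqref{ell}. Otherwise \eqref{ell} gives $\|h(t)\|\ge r/C$, and \eqref{near} follows from $\|d\|_{H^2}\le C(1+\|h\|)$.
\end{proof}

Whenever \eqref{near} holds, \eqref{tay} gives
\begin{equation}\label{kin}
\big|\E(t)-E(d_*)-\tfrac12\|v(t)\|^2\big|\le C\min\{1,\|h(t)\|^2\}\quad\text{for a.e. }t\in I .
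\end{equation}

\section{Control of the Kinetic Energy}

In this section $(v,d)$ is a Leray--Hopf solution. We assume either that $0<\nu\le\nu_0$, where $\nu_0\le e^{-3}$ is small depending on $\Omega$, or that $\nu=0$ and $v\in L^\infty_{loc}([0,\infty);L^3)$. Set $B=0$ if $\nu=0$. For $\nu>0$ set $B=|\log\nu|^{1/2}$ if $n=2$ and $B=\nu^{-1/4}$ if $n=3$.

Let $I=(a,a+T)$ with $T\ge1$, and suppose that
$$\sigma:=\frac{\E(a)-\E(a+T)}{T}\le1 .$$
Fix $\chi_0\in C_c^\infty(0,1)$ with $\int\chi_0^2=1$, and let $\chi(t)=T^{-1}\chi_0((t-a)/T)^2$. We write $\langle\phi\rangle=\int\chi\phi\,dt$. By \eqref{en},
\begin{equation}\label{avg}
\langle D\rangle\le C\sigma,\qquad\langle\sqrt D\rangle\le C\sqrt\sigma,\qquad\int|\chi'\phi|\,dt\le\frac CT\langle\phi^2\rangle^{1/2}.
\end{equation}

\begin{proposition}\label{key}
If \eqref{near} holds on $I$, then
\begin{equation}\label{main}
\E(a+T)-E(d_*)\le C\Big(T^{-2}+\sqrt\sigma+B\sigma+\sqrt p\,\big\langle\|h\|\,\|v\|_{L^q}^2\big\rangle\Big),
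\end{equation}
with $C$ independent of $\nu$, $a$, $T$ and $p$.
\end{proposition}

\subsection{Test Fields Tangent to the Wall}

We first define an operator $K$ that turns fields $U\in H\cap H^1$ into test fields, together with a splitting $\nabla KU=G_U+G'_U$. If $\nu=0$, let $KU=U$, $G_U=\nabla U$ and $G_U'=0$.

Let $\nu>0$. Denote by $\rho$ the signed distance to $\Gamma$, positive in $\Omega$, and by $\pi$ the nearest point projection onto $\Gamma$. Let $\Phi_s$ be the flow of a field in $C_c^\infty(\R^n;\R^n)$ that equals $\nabla\rho$ near $\Gamma$. Then $\Phi_s(\Omega)=\{\rho>s\}$ for $0\le s\le\nu_0$. Define $U^s$ on this set by the Piola transform
$$U^s\circ\Phi_s=(\det\Phi_s')^{-1}\Phi_s'\,U,$$
where $\Phi_s'$ is the Jacobian matrix. Extend $U^s$ by zero, and put
$$KU=\frac1\nu\int_0^\nu U^s\,ds .$$
Clearly $K$ is bounded on every $L^r$, uniformly in $\nu$.

A change of variables gives $(u,U^s)=((\Phi_s')^Tu\circ\Phi_s,U)$ for any field $u$. Taking for $u$ a gradient, we see that $\nabla\cdot U^s=0$ in $\R^n$. Next take $u=v$. The field $(\Phi_s')^Tv\circ\Phi_s-v$ has $L^2$ norm at most $Cs\|\nabla v\|$ and $L^6$ norm at most $C\|\nabla v\|$. Its $L^3$ norm is thus at most $C\sqrt\nu\|\nabla v\|$, and
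\begin{equation}\label{K1}
|(v,KU-U)|\le C\sqrt D\,\|U\|_{L^{3/2}} .
\end{equation}

The distribution $\nabla U^s$ is the sum of a function on $\{\rho>s\}$ and a jump on $\{\rho=s\}$. Let $G_U$ and $G_U'$ be the averages in $s$ of these two parts. By the coarea formula $G_U'$ is a function, and
\begin{equation}\label{K2}
\|G_U\|_{L^r}\le C\|U\|_{W^{1,r}}\quad(1\le r\le\infty),\qquad|G'_U|\le\frac C\nu\,|U\circ\pi|\,1_{\{0<\rho<\nu\}} .
\end{equation}
Thus $KU\in H^1(\R^n)$ is divergence free and vanishes outside $\Omega$. Hence $KU\in V$, and by the trace theorem $\|\nabla KU\|\le C\nu^{-1/2}\|U\|_{H^1}$.

Poincar\'e's inequality across the layer, and the trace inequality on the surfaces $\{\rho=s\}$, give
\begin{equation}\label{K3}
\frac1\nu\int_{\{0<\rho<\nu\}}|v|^2dx\le C\min\{\nu\|\nabla v\|^2,\ \|v\|\|\nabla v\|\}\le C\min\{D,\sqrt{D/\nu}\}.
\end{equation}
For a fixed smooth field $Y\in H$ we have $|G_Y-\nabla Y|\le C\nu+C1_{\{\rho<\nu\}}$ in $\Omega$. Therefore
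\begin{equation}\label{K4}
\Big|\int_\Omega v\otimes v:(G_Y-\nabla Y)\,dx\Big|\le CD .
\end{equation}

\begin{lemma}\label{L3}
Let $U(t)\in H$ satisfy, for a.e.\ $t\in I$,
\begin{equation}\label{Uhyp}
\|U\|_{H^1}\le C,\qquad\|U\|_{H^2}+\|U_t\|_{L^{3/2}}\le C(1+\sqrt D).
\end{equation}
Then
$$\Big|\Big\langle(v,U_t)+\int_\Omega v\otimes v:G_U\,dx\Big\rangle\Big|\le C\sqrt\sigma+CB\sigma+\frac CT\big\langle\|v\|^2\|U\|^2\big\rangle^{1/2}.$$
\end{lemma}

\begin{proof}
By density and mollification in time we may use $\chi KU$ in \eqref{mom}. This gives
$$\Big\langle(v,KU_t)+\int_\Omega v\otimes v:\nabla KU\,dx-\nu(\nabla v,\nabla KU)+(h,KU\cdot\nabla d)\Big\rangle=-\int\chi'(v,KU)\,dt .$$
The right-hand side is estimated by \eqref{avg}. By \eqref{K1}, \eqref{Uhyp} and \eqref{ell},
\begin{gather*}
|(v,KU_t-U_t)|\le C(\sqrt D+D),\qquad\nu|(\nabla v,\nabla KU)|\le C\sqrt D,\\
|(h,KU\cdot\nabla d)|\le\|h\|\,\|KU\|_{L^4}\|\nabla d\|_{L^4}\le C(\sqrt D+D).
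\end{gather*}
It remains to treat $G'_U$ when $\nu>0$. By \eqref{K2} and \eqref{K3},
$$\Big|\int_\Omega v\otimes v:G'_U\,dx\Big|\le C\|U\|_{L^\infty}\min\{D,\sqrt{D/\nu}\},$$
and we claim that this is at most $CBD$.

If $n=2$, then $\|U\|_{L^\infty}^2\le C\log(e+D)$ by \eqref{BG}. For $D\le\nu^{-2}$ this is at most $CB^2$. For $D>\nu^{-2}$ we use $\sqrt{D/\nu}\le D^{3/4}$.

If $n=3$, then $\|U\|_{L^\infty}\le C(1+D)^{1/4}$ by \eqref{Ag}. For $D\le1$ the claim is clear. For $D>1$ we bound the minimum by the geometric mean $\nu^{-1/4}D^{3/4}$.

The lemma now follows from \eqref{avg}.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

Let $w=d-d_*$ and $\beta=v\cdot\nabla d_*$.

\medskip\noindent\textbf{Step 1. The undamped directions.} By (S) and the compactness of $\overline\Omega\times S^{n-1}$, after multiplying $Y$ by a large constant we have
$$|\xi|^2\le\xi\otimes\xi:\nabla Y(x)+C|\xi\cdot\nabla d_*(x)|^2\qquad\text{for all }x\in\overline\Omega,\ \xi\in\R^n .$$
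We take $\xi=v$ and apply Lemma \ref{L3} with $U=Y$, together with \eqref{K4}. This yields
$$\langle\|v\|^2\rangle\le C\langle\|\beta\|^2\rangle+C\sqrt\sigma+CB\sigma+\frac CT\langle\|v\|^2\rangle^{1/2}.$$
By Young's inequality,
\begin{equation}\label{s1}
\langle\|v\|^2\rangle\le C\big(\langle\|\beta\|^2\rangle+\sqrt\sigma+B\sigma+T^{-2}\big).
\end{equation}

\medskip\noindent\textbf{Step 2. The damped directions.} Let $U=\PP((\nabla d_*)^Tw)$. Then $\|U\|_{H^1}\le C$, and $\|U\|_{H^2}\le C\|h\|$ by \eqref{near}. Also
$$\|U_t\|_{L^{3/2}}\le C\|d_t\|_{L^{3/2}}\le C(\|h\|+\|v\|\|\nabla d\|_{L^6})\le C(1+\|h\|).$$
So \eqref{Uhyp} holds. Equation \eqref{dir} reads $\beta=-h-w_t-v\cdot\nabla w$, and $(\beta,w_t)=(v,U_t)$. Hence
$$\|\beta\|^2=-(\beta,h)-(\beta,v\cdot\nabla w)-(v,U_t).$$
The first term on the right is at most $C\|h\|$. By \eqref{K2}, \eqref{sob} and \eqref{near},
$$|(\beta,v\cdot\nabla w)|+\Big|\int_\Omega v\otimes v:G_U\,dx\Big|\le C\|v\|_{L^q}^2\big(\|\nabla w\|_{L^p}+\|U\|_{W^{1,p}}\big)\le C\sqrt p\,\|h\|\,\|v\|^2_{L^q}.$$
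Finally, Lemma \ref{L3} controls $\langle(v,U_t)\rangle$, and $\langle\|v\|^2\|U\|^2\rangle\le C\sigma$. We obtain
\begin{equation}\label{s2}
\langle\|\beta\|^2\rangle\le C\Big(\sqrt\sigma+B\sigma+\sqrt p\,\big\langle\|h\|\,\|v\|^2_{L^q}\big\rangle\Big).
\end{equation}

\medskip\noindent\textbf{Step 3.} Since $\E$ is nonincreasing, \eqref{kin} gives
$$\E(a+T)-E(d_*)\le\tfrac12\langle\|v\|^2\rangle+C\sigma .$$
Together with \eqref{s1} and \eqref{s2}, this proves \eqref{main}. \qed

\section{Convergence to Equilibrium for the Ideal Fluid}

In this section $n=2$, $\nu=0$ and $\Omega$ is simply connected. We write $\omega=\nabla^\perp\cdot v$, so that $\|v\|_{H^1}\le C\|\omega\|$.

\subsection{Growth of the Enstrophy}

The next estimate does not use admissibility. It is important that the growth is only singly exponential.

\begin{lemma}\label{L4}
For the data of Theorem \ref{T1} there is a global finite-enstrophy solution. For every such solution, $A=3+\|\omega\|^2+\|d_t\|^2$ satisfies
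\begin{equation}\label{exp}
\log A(t)\le C(\log A(0)+t).
\end{equation}
\end{lemma}

\begin{proof}
Put
$$z=d_t,\qquad R=1+\|h\|+\|\nabla d\|_{L^\infty},\qquad Q=\|\nabla z\|+RA^{1/2}.$$
By Ladyzhenskaya's inequality, $\|v\|_{L^4}^2\le CA^{1/2}$ and $\|\nabla d\|^2_{L^4}\le C(1+\|h\|)$. From $h=-z-v\cdot\nabla d$ we then get
$$D=\|h\|^2\le CA,\qquad\|z\|\le CR .$$
Also $\|f(d)\|_{H^1}\le CR$ and $\|\nabla^2d\|^2_{L^4}\le CR\|d\|_{H^3}$. By elliptic regularity,
$$\|d\|_{H^3}+\|h\|_{H^1}\le CQ+C\|v\|_{L^4}\|\nabla^2d\|_{L^4}\le CQ+C\big(RA^{1/2}\|d\|_{H^3}\big)^{1/2},$$
and so
\begin{equation}\label{H3}
\|d\|_{H^3}+\|h\|_{H^1}\le CQ .
\end{equation}

The vorticity solves $\omega_t+v\cdot\nabla\omega=\sum_\alpha\nabla^\perp h^\alpha\cdot\nabla d^\alpha$. Since $v\in L^\infty_{loc}(H^1)$ is tangent to $\Gamma$, $\omega$ is a renormalized solution \cite{DL}. (The boundary cutoff is removed by Hardy's inequality for $v\cdot\nabla\rho$.) Hence
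\begin{equation}\label{om}
\frac{d}{dt}\|\omega\|^2\le CA^{1/2}RQ .
\end{equation}

Next, $v_t\in L^\infty_{loc}(L^{3/2})$, and
$$z_t+v\cdot\nabla z-\Delta z+f'(d)z=-v_t\cdot\nabla d$$
holds in $L^2_{loc}(H^{-1})$. We test with $z\in H^1_0$ and use \eqref{mom} with $W=\PP((\nabla d)^Tz)$:
$$\frac12\frac d{dt}\|z\|^2+\|\nabla z\|^2\le\kappa\|z\|^2+\|v\|_{L^4}^2\|\nabla W\|+R\|h\|\|W\| .$$
Here $\|W\|\le RA^{1/2}$. By \eqref{H3} and $\|z\|\le CR$,
$$\|W\|_{H^1}\le CR\|\nabla z\|+C\|z\|_{L^4}\|\nabla^2d\|_{L^4}\le CRQ .$$
So the right-hand side is at most $CA^{1/2}RQ$. Adding \eqref{om} and using Young's inequality, we find
\begin{equation}\label{AR}
A'+\tfrac12Q^2\le CR^2A .
\end{equation}

To estimate $R$, write $d=d_1+d_2$, where $-\Delta d_2=h$ and $d_2|_\Gamma=0$. Then $\Delta d_1=f(d)$ is bounded in $L^4$, so $\|\nabla d_1\|_{L^\infty}\le C$. Applying \eqref{BG} to $\nabla d_2$ gives
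$$R^2\le C+CD\log(e+Q).$$
If $Q\le A^2$, then $\log(e+Q)\le C\log A$. If $Q>A^2$, then $AD\le CQ$, and so $CAD\log(e+Q)\le\frac14Q^2+C$. In both cases \eqref{AR} gives
$$A'+\tfrac14Q^2\le CA+CDA\log A .$$
Since $\int_0^\infty D\,dt\le M$, Gronwall's inequality for $\log A$ proves \eqref{exp}.

For existence we use a semi-Galerkin scheme as in \cite{LL}. Let $\Pi_N$ be the projection onto the first $N$ Dirichlet eigenfunctions $\psi_j$ of $-\Delta$. We seek $v$ in the span of the fields $\nabla^\perp\psi_j$, project \eqref{1} onto this span, and solve \eqref{3} exactly. The orthogonal projection onto the span is $\PP_N=\nabla^\perp\Delta^{-1}\Pi_N\nabla^\perp\cdot$, which is bounded on $H^1$ uniformly in $N$. The vorticity equation is projected by $\Pi_N$, which fixes $\omega$. Therefore the energy law and all the estimates above hold with $\PP_N$ in place of $\PP$. They bound the approximations in the finite-enstrophy class, and the Aubin--Lions lemma allows us to pass to the limit.
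\end{proof}

\subsection{Convergence and Its Rate}

We now prove \eqref{rate}. Constants may also depend on $A(0)$.

By Lemma \ref{L2} there are $T_0\ge3$ and $d_\infty\in\Eq$ such that \eqref{near} holds on $(T_0,\infty)$ with $d_*=d_\infty$. Put $y(t)=\E(t)-E(d_\infty)$. This function is nonincreasing, and $y\ge-C\|h\|^2$ by \eqref{kin}. Since $\|h\|^2$ is integrable, $y\ge0$.

For $T\ge T_0$ we apply Proposition \ref{key} on $I=(T,2T)$ with
$$p=T,\qquad\delta=y(T)-y(2T),\qquad\sigma=\delta/T .$$
Note that $\delta\le y(T)$ and that $\delta\to0$ as $T\to\infty$. We may assume $\delta\le1$.

By \eqref{exp}, $\|v\|_{H^1}^{2/p}\le C$ on $I$. Distinguishing the cases $\|v\|\ge e^{-p}$ and $\|v\|<e^{-p}$, we deduce from \eqref{sob} and \eqref{kin} that
$$\|v\|^2_{L^q}\le C\|v\|^{2-2/p}\le C\|v\|^2+Ce^{-T}\le C\big(y(T)+\|h\|+e^{-T}\big)\quad\text{on }I .$$
Therefore
$$\sqrt p\,\big\langle\|h\|\,\|v\|^2_{L^q}\big\rangle\le C\sqrt{T\sigma}\,\big(y(T)+\sqrt\sigma+e^{-T}\big)\le C\big(\sqrt\delta\,y(T)+\sqrt\sigma+e^{-T}\big).$$
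Now \eqref{main} gives, for all large $T$,
$$y(2T)\le CT^{-2}+C\sqrt{y(T)/T}+C\sqrt\delta\,y(T)\le\frac14y(T)+\frac CT .$$
Thus $2T\,y(2T)\le\frac12T\,y(T)+C$. Iterating, we obtain $y(t)\le C/t$.

It remains to pass from the energy to the norms, since $d_\infty$ may be a saddle point. Let $w=d-d_\infty$ and $t\ge T_0$. By \eqref{en}, \eqref{near} and \eqref{kin},
$$\int_t^{t+1}\big(\|h\|^2+\|w\|^2+\|v\|^2\big)d\tau\le Cy(t).$$
Since $\frac12\frac d{dt}\|w\|^2=-(h+v\cdot\nabla d_\infty,w)$, it follows that $\|w(t)\|^2\le Cy(t)$. By \eqref{tay},
$$\|v(t)\|^2+\|\nabla w(t)\|^2\le2y(t)+\kappa\|w(t)\|^2\le C/t .$$
This proves Theorem \ref{T1}. \qed

\section{Results for Small Viscosity}

We prove Theorem \ref{T2}. The distance term in \eqref{enh} has integral at most $C$, by \eqref{ell} and \eqref{en}. So only the velocity needs to be estimated.

\medskip\noindent\textbf{Step 1.} We claim that if $\Lambda\sigma\le1$, then \eqref{main} implies
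\begin{equation}\label{v1}
\E(a+T)-E(d_*)\le CT^{-2}+C\sqrt{\Lambda\sigma}.
\end{equation}
For $n=2$ take $p=|\log\nu|=\Lambda$. By \eqref{sob}, $\|v\|_{L^q}^2\le C(D/\nu)^{1/p}\le CD^{1/p}$. By Jensen's inequality the last term in \eqref{main} is at most $C\sqrt p\,\langle D\rangle^{1/2+1/p}\le C\sqrt{\Lambda\sigma}$.

For $n=3$ we have $\|v\|^2_{L^q}\le C(D/\nu)^{1/4}$. The last term is then at most $C\nu^{-1/4}\sigma^{3/4}=C(\Lambda\sigma)^{3/4}$.

In both cases $B\sigma\le\Lambda\sigma$, and \eqref{v1} follows.

\medskip\noindent\textbf{Step 2.} Let $t_0=0$ and $t_{j+1}=\inf\{t>t_j:\E(t)<\E(t_j)-\delta_0\}$. This divides $[0,\infty)$ into $N\le1+M/\delta_0$ intervals $[t_j,t_{j+1})$, on each of which the energy drops by at most $\delta_0$. Those of length at most $2\Lambda$ contribute at most $C\Lambda$ to \eqref{enh}.

Consider one of length $\ell>2\Lambda$, and let $d_*$ be given by Lemma \ref{L2}. For $0<s<\ell$ put
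$$y(s)=\big(\E(t_j+s)-E(d_*)\big)_+,\qquad b(s)=s\,y(s)/\Lambda .$$
Let $\Lambda\le T<\ell/2$ and apply \eqref{v1} on $(t_j+T,t_j+2T)$. This is allowed because $\Lambda\sigma\le\delta_0$. If $y(2T)>0$, then $\sigma\le y(T)/T$. Hence in any case
$$b(2T)\le C+C\sqrt{b(T)} .$$
Since $b\le2M$ on $(0,2\Lambda]$, induction gives $b\le C$ on $(0,\ell)$. That is,
\begin{equation}\label{v2}
\E(t_j+s)-E(d_*)\le C\min\{1,\Lambda/s\},\qquad0<s<\ell .
\end{equation}
By \eqref{kin},
$$\|v(t_j+s)\|^4\le C\min\{1,\Lambda/s\}^2+C\|h(t_j+s)\|^2 .$$
Integrating in $s$ and summing over $j$ proves \eqref{enh}.

\medskip\noindent\textbf{Step 3.} If $\Eq=\{d_*\}$, then $d_*$ minimizes $E$, so $\frac12\|v\|^2\le\E-E(d_*)$. Moreover, \eqref{v2} holds trivially on the short intervals. One of the $N$ intervals meets $(0,t)$ in length at least $t/N$. Since $\E$ is nonincreasing, \eqref{v2} gives $\|v(t)\|^2\le C\Lambda/t$. \qed

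\section{Generic Anchoring}

Let $m=n$. We first give a criterion for (S), and then show that it holds generically.

\subsection{Construction of the Stretching Field}

Let $d\in C^\infty(\overline\Omega;\R^n)$ satisfy $\operatorname{rank}\nabla d\ge n-1$ everywhere. Put $J=\det\nabla d$ and $\Sigma=\{J=0\}$. Near $\Sigma$ the least eigenvalue of $\nabla d\odot\nabla d$ is simple. Let $\xi$ be a corresponding unit eigenvector, which is locally smooth and defined up to sign. On $\Sigma$ it spans the kernel of $\nabla d$. Write $\partial_\xi=\xi\cdot\nabla$ and define
\begin{align*}
N_1&=\{x\in\Sigma\cap\Gamma:\ (\partial_\xi J)\,\n+(\xi\cdot\n)\nabla J\in\R\xi\},\\
N_2&=\{x\in\Sigma\cap\Omega:\ \nabla J\in\R\xi,\ \text{ or }\ \partial_\xi^kJ=0\text{ for }1\le k\le n-1\}.
\end{align*}
We shall use the following fact about unit vectors $\xi$ and $\n$:
\begin{equation}\label{alg}
\text{there is }c\in\R^n\text{ with }(\xi\cdot c)\,\n+(\xi\cdot\n)\,c\notin\R\xi .
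\end{equation}
Take $c=\xi$ if $\xi\cdot\n=0$, and any nonzero $c\perp\xi$ otherwise.

\begin{lemma}\label{L5}
If $N_1$ and $N_2$ are at most countable, then $d$ satisfies (S).
\end{lemma}

\begin{proof}
Write $s(Y)=\xi\otimes\xi:\nabla Y$. We use sums of fields
$$Y=\mathsf A\,\nabla(\theta\varphi_1\varphi_2),$$
where $\mathsf A$ is a constant antisymmetric matrix and $\theta\ge0$ is a cutoff equal to $1$ near a point $x_0$. Such a field is divergence free. It is tangent to $\Gamma$ if $\theta$ is supported in $\Omega$ or if $\varphi_1=\rho$. At common zeros of $\varphi_1$ and $\varphi_2$,
\begin{equation}\label{sY}
s(Y)=\theta\,\xi\cdot\mathsf Ab,\qquad b=(\partial_\xi\varphi_1)\nabla\varphi_2+(\partial_\xi\varphi_2)\nabla\varphi_1 .
\end{equation}
If $b(x_0)\notin\R\xi(x_0)$, we can choose $\mathsf A$ so that $\xi\cdot\mathsf Ab>0$ near $x_0$.

Consider the increasing compact sets
\begin{gather*}
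K_0=\emptyset,\qquad K_1=N_1,\qquad K_2=\Sigma\cap\Gamma,\qquad K_3=K_2\cup N_2,\\
K_4=K_3\cup\{J=\partial_\xi J=0\},\qquad K_5=\Sigma .
\end{gather*}
We claim that for each $x_0\in K_i\setminus K_{i-1}$ there is a field of the above form with $s(Y)\ge0$ on $K_i$ and $s(Y)(x_0)>0$. We take the support of $\theta$ small and disjoint from $K_{i-1}$. For $i\ge3$ we take it inside $\Omega$.

For $i=2,4,5$ we take
$$(\varphi_1,\varphi_2)=(\rho,J),\quad(J,\partial_\xi J),\quad(J,J),$$
respectively. The case $i=4$ occurs only for $n=3$. Both functions vanish on $K_i\cap\operatorname{supp}\theta$, and $b(x_0)\notin\R\xi$ by the definition of $N_1$ and $N_2$. So the claim follows from \eqref{sY}.

For $i=1$ we take $\varphi_1=\rho$ and $\varphi_2=c\cdot(x-x_0)$, with $c$ from \eqref{alg}. For $i=3$ we take $\varphi_1=\xi(x_0)\cdot(x-x_0)$ and $\varphi_2=c\cdot(x-x_0)$, with $0\ne c\perp\xi(x_0)$. In both cases the field without cutoff has $s>0$ at $x_0$, and hence nearby. Near $x_0$ the set $K_i$ is closed and countable, so it misses some arbitrarily small spherical shells around $x_0$. We let $\theta$ pass from $1$ to $0$ within such a shell. This proves the claim.

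Suppose now that $s(Y)>0$ on $K_{i-1}$. The set $K_i\cap\{s(Y)\le0\}$ is compact and disjoint from $K_{i-1}$. Adding to $Y$ a large multiple of a finite sum of the fields just constructed makes $s>0$ on $K_i$. After five steps we have (S).
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Generic nondegeneracy by Sard's theorem is classical (cf.\ \cite{ST}). For related uses of Runge approximation and transversality see \cite{AC,Whi}. We use unique continuation for systems with $|\Delta\zeta|\le C|\zeta|$ \cite{Ar}: on a connected domain, a solution vanishes identically if it vanishes on an open set or has zero Cauchy data on the boundary.

\medskip\noindent\textbf{Step 1. Openness.} If the domains and anchorings converge smoothly, then any corresponding equilibria subconverge smoothly to an equilibrium of the limit problem. Both (N) and (S) are stable under such perturbations; when the domain moves, $Y$ is carried along by the Piola transform. So admissibility is an open condition.

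\medskip\noindent\textbf{Step 2. The perturbations.} In case (ii) we first perturb $g$. If $n=2$, we arrange that its angle has only nondegenerate critical points. If $n=3$, we arrange that $g:\Gamma\to S^2$ has only folds and finitely many cusps. These properties are open and dense, the second by Whitney's theorem \cite{Wh}.

For any equilibrium $d$, the function $u=1-|d|^2$ then vanishes on $\Gamma$ and satisfies $-\Delta u+2\kappa|d|^2u=2|\nabla d|^2\not\equiv0$. By Hopf's lemma,
\begin{equation}\label{hopf}
g\cdot\partial_\n d>0\quad\text{on }\Gamma .
\end{equation}
Consequently, on $\Gamma$ the kernel of $\nabla d$ is that of the differential of $g$, and $J$ is a nonvanishing multiple of the Jacobian of $g$. So $\operatorname{rank}\nabla d\ge n-1$ on $\Gamma$. Moreover $N_1=\Gamma\cap\{J=\partial_\xi J=0\}$ is empty if $n=2$ and is the finite set of cusps if $n=3$.

In both cases we use families depending on a small parameter $a\in\R^k$:
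$$\Theta_a=\mathrm{id}+\sum a_iX_i,\qquad g_a=g+\sum a_i\dot g_i .$$
The perturbed problem has domain $\Omega_a=\Theta_a(\Omega)$ and anchoring $g_a\circ\Theta_a^{-1}$. In case (i), $X_i=0$. In case (ii), $\dot g_i\perp g$ and $g_a$ is normalized to unit length.

Pulled back to $\Omega$, the equilibrium problem is a smooth equation $\mathcal F(a,u)=0$, with $u\in H^2$ and $\mathcal F\in L^2\times H^{3/2}(\Gamma)$. Let $d\in\Eq$ and $L=-\Delta+f'(d)$. The derivative of $\mathcal F$ at $(0,d)$ in the direction $(X,\dot g,\dot u)$ is
\begin{equation}\label{lin}
\big(L\zeta,\ \zeta|_\Gamma-(\dot g-X\cdot\nabla d)\big),\qquad\zeta=\dot u-X\cdot\nabla d .
\end{equation}
Every smooth map $\Gamma\to\R^n$ has the form $\dot g-X\cdot\nabla d$ for an allowed pair $(X,\dot g)$. This is trivial in case (i), and it follows from \eqref{hopf} in case (ii).

\medskip\noindent\textbf{Step 3. Condition (N).} The cokernel of $\zeta\mapsto(L\zeta,\zeta|_\Gamma)$ consists of the pairs $(\zeta_0,\partial_\n\zeta_0)$, with $\zeta_0$ in the Dirichlet kernel of $L$. By unique continuation, $\partial_\n\zeta_0\ne0$ if $\zeta_0\ne0$. So finitely many pairs $(X_i,\dot g_i)$ make \eqref{lin} surjective. Since $\Eq$ is compact, one finite family works for all $d\in\Eq$.

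For small $a$ the set $\{\mathcal F=0\}$ is then a $k$-dimensional manifold. By Sard's theorem almost every small $a$ is a regular value of its projection to $\R^k$. For such $a$ all equilibria satisfy (N).

We may thus assume (N). There are then finitely many equilibria, each continues smoothly under small perturbations, and no others appear. Since (S) is open, we can treat them one after another. It is enough to show that a single equilibrium $d$ can be perturbed to satisfy (S).

\medskip\noindent\textbf{Step 4. The jets can be varied freely.} Let $\mathcal J$ be the set of $3$-jets at a point that satisfy $\Delta d=f(d)$ and the first derivatives of this equation. It is an algebraic manifold. In any orthonormal frame, the derivatives $\partial^\alpha d$ with $|\alpha|\le3$ and $\alpha_n\le1$ are global coordinates on it.

Fix $x_0\in\overline\Omega$. The tangent space $\mathcal T$ of $\mathcal J$ at $j^3d(x_0)$ consists of the jets $\zeta$ with $L\zeta(x_0)=0$ and $\nabla L\zeta(x_0)=0$. We claim that the jets of the smooth solutions of $L\zeta=0$ in $\overline\Omega$ fill $\mathcal T$.

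Extend $f'(d)$ to a smooth symmetric matrix function on a ball $\mathcal B\supset\overline\Omega$. Choose the radius so that $0$ is not a Dirichlet eigenvalue of $L$ in $\mathcal B$. Let $\mu$ be a distribution of order at most $3$, supported at $x_0$, which annihilates all solutions in $\overline{\mathcal B}$. Solve $L\phi=\mu$ with $\phi=0$ on $\partial\mathcal B$. By Green's formula the normal derivative of $\phi$ vanishes on $\partial\mathcal B$. By unique continuation, $\phi$ is supported at $x_0$. Since $L$ raises the order of such a distribution by exactly two, $\phi$ has order at most one. Hence $\mu=L\phi$ annihilates $\mathcal T$, which proves the claim.

By compactness, finitely many solutions $\zeta_i$ span $\mathcal T$ at every $x_0\in\overline\Omega$. Choose $(X_i,\dot g_i)$ with $\dot g_i-X_i\cdot\nabla d=\zeta_i$ on $\Gamma$, and let $d_a$ be the continuation of $d$ on $\Omega_a$. By \eqref{lin}, $\partial_{a_i}d_a=\zeta_i$ at $a=0$. So for small $a$ and all $x\in\overline{\Omega_a}$, the derivative of $j^3d_a(x)\in\mathcal J$ with respect to $a$ is surjective.

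A semialgebraic subset of $\mathcal J$ is a finite union of manifolds. Given such a subset, the parametric transversality theorem shows the following for almost every small $a$. Its preimage under $j^3d_a$ in $\Omega_a$ is empty if its codimension exceeds $n$, and at most countable if its codimension equals $n$. In case (i) the same holds on $\Gamma$ with $n-1$ in place of $n$. There we express the jets in local orthonormal frames whose last vector is $\n$.

\medskip\noindent\textbf{Step 5. Counting codimensions.} The condition $\operatorname{rank}\nabla d\le n-2$ has codimension $4>n$, so it does not occur. The condition $\operatorname{rank}\nabla d=n-1$ has codimension one. At a jet of this rank, choose orthonormal frames in the domain and the target such that $\xi=e_1$ and $\nabla d^1=0$. Then, for some $c_0\ne0$,
$$\partial_jJ=c_0\,\partial_1\partial_jd^1\quad(1\le j\le n),\qquad\partial_\xi^2J=c_0\,\partial_1^3d^1+(\text{a function of the 2-jet}).$$
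The derivatives $\partial_1\partial_jd^1$ and $\partial_1^3d^1$ are among the coordinates of $\mathcal J$. Hence each of the two conditions defining $N_2$ has total codimension $n$. By \eqref{alg}, the condition defining $N_1$ has total codimension at least $2\ge n-1$.

Thus $d_a$ satisfies the hypotheses of Lemma \ref{L5} for almost every small $a$. In case (ii) the hypotheses on the boundary come from Step 2. This completes the proof of Theorem \ref{T3}. \qed

\section{Further Remarks}

\noindent(1) \textbf{An explicit example.} Let $m=n$ and $g(x)=x$. On the unit ball this is homeotropic anchoring. For $\kappa=0$ the only equilibrium is $d_*=x$, and (S) holds with $Y=0$. The argument of Step 1 in Section 6.2 also allows $\kappa$ to vary, so $g$ is admissible for all small $\kappa$.

\medskip\noindent(2) \textbf{The ideal fluid in three dimensions.} Suppose that $n=3$, $\nu=0$, $g$ is admissible, and a Leray--Hopf solution satisfies $v\in L^\infty(0,\infty;L^3)$. Then \eqref{main} gives \eqref{v1} with $\Lambda=1$, and the argument of Section 5 yields $\int_0^\infty\|v\|^4dt<\infty$. We do not claim that such solutions exist for general data.

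\medskip\noindent(3) \textbf{What is not proved.} We do not know whether the rate in \eqref{rate} or the factor $\Lambda$ in \eqref{enh} is optimal. Condition (S) fails at any point where $\nabla d_*=0$, because $\nabla Y$ is trace free, so such equilibria are not covered. Finally, we do not address the uniqueness or smoothness of finite-enstrophy solutions. Theorem \ref{T1} holds for all of them.

\end{document}
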